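\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Spectral measures of Toeplitz-plus-finite-rank Jacobi operators\\
via one orthogonality relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Webb and Olver that expresses the spectral
measure of a finite-rank perturbation of the free Jacobi operator through the
Toeplitz symbol of a connection coefficient matrix. A single orthogonality relation
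shows that the roots of the symbol in the unit disc are real and simple, evaluates
the corresponding point masses, and bounds their number. The proof uses no
resolvent, Stieltjes inversion, contour integral or Christoffel--Darboux formula. We
also derive the trace-class extension from one scalar inequality, and recover the
results on computing spectra with error control.
\end{abstract}

\noindent\textbf{AMS classification numbers} \, Primary 47B36, Secondary 42C05, 47A10

\section{Introduction}

Two bounded sequences $\alpha_k\in\R$ and $\beta_k>0$ define a Jacobi operator
\[
J=\begin{pmatrix}
\alpha_0&\beta_0&&\\
\beta_0&\alpha_1&\beta_1&\\
&\beta_1&\alpha_2&\ddots\\
&&\ddots&\ddots
\end{pmatrix}
\]
on $\ell^2$, written here in the basis $e_0,e_1,\ldots$. We denote its spectral
measure by $\mu$ and its orthonormal polynomials by $P_k$. The choice $\alpha_k=0$,
$\beta_k=\frac12$ gives the free Jacobi operator $\Delta$. Its measure is
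$\dd\mu_\Delta(s)=\frac2\pi\sqrt{1-s^2}\,\dd s$ on $[-1,1]$, and its polynomials are
the second-kind Chebyshev polynomials $U_k$. Webb and Olver \cite{WO} study $J$
through the matrix that converts one family into the other.

\begin{definition}
The \emph{connection coefficient matrix} of $J$ is the upper triangular matrix
$C=(c_{ik})_{i,k\ge0}$ given by
\begin{equation}\label{eq:C}
P_k=\sum_{i=0}^k c_{ik}U_i,\qquad\text{equivalently}\qquad
c_{ik}=\int U_iP_k\,\dd\mu_\Delta .
\end{equation}
\end{definition}

Write $\D$ for the open unit disc and $\lambda(z)=\frac12(z+z^{-1})$. The main result
of \cite{WO} concerns \emph{Toeplitz-plus-finite-rank} operators, those which for
some $n\ge1$ satisfy
\begin{equation}\label{eq:finite}
\alpha_k=0,\qquad \beta_{k-1}=\tfrac12\qquad(k\ge n).
\end{equation}
Our purpose is to prove it more simply. It has two parts.
\begin{itemize}
\item Theorem \ref{thm:structure} (\cite[Thm.~4.8]{WO}): Apart from finitely many
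entries, $C$ is a Toeplitz matrix whose symbol $c$ is a polynomial of degree at most
$2n-1$.
\item Theorem \ref{thm:main} (\cite[Thm.~4.22]{WO}): The roots $z_1,\ldots,z_r$ of
$c$ in $\D$ are real and simple, $r\le n$, and, with $s=\cos\theta$ in the first term,
\[
\dd\mu(s)=\frac{\dd\mu_\Delta(s)}{|c(e^{i\theta})|^2}
+\sum_{j=1}^r\frac{(z_j-z_j^{-1})^2}{z_jc'(z_j)c(z_j^{-1})}\,
\dd\delta_{\lambda(z_j)}(s).
\]
\end{itemize}

The idea is as follows. The first row of $C$ gives a polynomial $p$ with
$p\,\dd\mu=\dd\mu_\Delta$. If $z\in\D$ is a root of $c$ and $\lambda=\lambda(z)$, then
$p(s)/(s-\lambda)$ is a polynomial of degree less than $2n-1$, so it is orthogonal to
$P_{2n-1}$. Written out, this relation reads
\[
p'(\lambda)\,\mu(\{\lambda\})=2(z-z^{-1}).
\]
The right-hand side is nonzero, so $\lambda$ is an atom of $\mu$, hence real, and the
root is simple. The value of the right-hand side gives the weight, and its sign gives
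$r\le n$.

For completeness we also prove the two extensions given in \cite{WO}. The theorems
above do not depend on them.
\begin{itemize}
\item Theorems \ref{thm:trace} and \ref{thm:resolvent}
(\cite[Thms.~5.11, 5.13, 5.15]{WO}): When $J-\Delta$ is trace class, $C$ is Toeplitz
plus compact on geometrically weighted $\ell^1$ spaces. The symbol is analytic in
$\D$, and its roots give the discrete eigenvalues.
\item Theorems \ref{thm:compfinite} and \ref{thm:compcompact}
(\cite[Thms.~6.8, 6.10]{WO}): The spectrum can be computed with error control, given
either the rank of $J-\Delta$ or a rate of decay for its entries.
\end{itemize}

\subsection{Relation to earlier work on connection coefficients}

Webb and Olver find the structure of $C$ by induction in a five-point recurrence.
They then express the resolvent through the associated polynomials and a second
connection matrix, factor its terms by two limiting arguments, and recover $\mu$ from
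it. In the trace-class case they invert a block operator on a space of sequences of
bounded variation by Fredholm theory.

We keep two of their ideas, with full proofs. Lemma \ref{lem:p} follows
\cite[Prop.~3.6, Lem.~4.19]{WO}, except that no limit is needed. The integrability
argument for roots on the unit circle comes from \cite[Thm.~4.14]{WO}. The expansion
of $P_k$ in Chebyshev polynomials with fixed coefficients is classical for measures
without atoms \cite[\S2.6]{Sz}.

\subsection{Relation to earlier work on the spectral measure}

The symbol $c$ is the Jost function, and in that language the formula for $\mu$ is
older than \cite{WO}. It is due to Bernstein and Szeg\H{o} when there are no atoms.
The general case is due to Geronimus, to Geronimo and Case \cite{GC}, and to Damanik
and Simon \cite{DS}; see \cite{GI} for the history. Our Lemma \ref{lem:closed} belongs
to the method of Geronimo and Case and can be found in \cite[\S2]{GI}.

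The usual proof builds the resolvent from Jost solutions, and takes its boundary
values and residues; see \cite{DS,Ya}. The simplest proof we know is that of Geronimo
and Iliev \cite[Thm.~2.1]{GI}, who also prove a converse. Starting from the
identities of Lemma \ref{lem:closed}, they use interlacing of zeros for the roots on
the circle. They show that the roots in $\D$ are real by the Christoffel--Darboux
formula, and simple by its confluent form. They then write down the measure, check
orthogonality and normalisation for large degrees by the residue theorem, and reach
the small degrees by induction.

In the present proof Lemma \ref{lem:key} replaces both Christoffel--Darboux arguments
and the evaluation of residues. The measure is derived, so there is no candidate to
verify. The same lemma yields $r\le n$, which is not part of \cite[Thm.~2.1]{GI}.

The formula in Lemma \ref{lem:key} is itself stated in \cite{GI}. Our contribution is
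to prove it before anything is known about the root, and to deduce the rest from it;
we have not seen this argument elsewhere. The calculation is related to a familiar
one for Geronimus transformations \cite{Uv,DGM}, in which the masses are given and
the polynomials are sought. The alternation of zeros that we use for $r\le n$ is a
known property of eigenvalues and resonances \cite{Ko}.

In the trace-class case, the convergence in Lemma \ref{lem:converge} is the
Szeg\H{o} asymptotics proved in \cite{KS,Ya}. Our estimate is of the standard
Gronwall type, and the resolvent formula is obtained as in Markov's theorem on
continued fractions.

\subsection{Outline}

\begin{itemize}
\item Section \ref{sec:background} lists the textbook facts needed for the main result.
\item Section \ref{sec:finite} proves the main result.
\item Section \ref{sec:trace} treats trace-class perturbations, and Section
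\ref{sec:comp} treats computability.
\end{itemize}

\section{Spectral theory and Chebyshev polynomials}\label{sec:background}

The polynomials of $J$ are defined by $P_{-1}=0$, $P_0=1$ and
\begin{equation}\label{eq:rec}
sP_k(s)=\beta_{k-1}P_{k-1}(s)+\alpha_kP_k(s)+\beta_kP_{k+1}(s)\qquad(k\ge0),
\end{equation}
where we set $\beta_{-1}=\frac12$. Thus $P_k$ has degree $k$ and leading coefficient
$(\beta_0\cdots\beta_{k-1})^{-1}$. Two consecutive polynomials have no common zero in
$\C$, since by \eqref{eq:rec} it would be a zero of $P_0$.

\begin{theorem}[Spectral theorem, see \cite{De}]
There is a probability measure $\mu$ with support $\sigma(J)$ such that
$e_k\mapsto P_k$ is a unitary map from $\ell^2$ onto $L^2(\mu)$ that turns $J$ into
multiplication by $s$.
\end{theorem}

In particular, the eigenvalues of $J$ are the atoms of $\mu$. Bessel's inequality for
the indicator function of $\{s\}$ gives $\sum_kP_k(s)^2\mu(\{s\})^2\le\mu(\{s\})$, so
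\begin{equation}\label{eq:bessel}
P_k(s)\to0\quad\text{as }k\to\infty\quad\text{whenever $s$ is an atom of $\mu$.}
\end{equation}
We regard $\mu$ as a measure on $\C$ that vanishes off $\R$.

The map $\lambda$ sends $\D\setminus\{0\}$ bijectively onto $\C\setminus[-1,1]$, and
sends the unit circle onto $[-1,1]$. For $0<|z|<1$, the value $\lambda(z)$ is real
exactly when $z$ is real. We define $U_k$ for all integers $k$ by
\begin{equation}\label{eq:U}
(z-z^{-1})\,U_k(\lambda(z))=z^{k+1}-z^{-k-1},
\end{equation}
so that $U_{-1}=0$ and $U_{-k-2}=-U_k$. For $0<|z|<1$, the generating function
$\sum_{k\ge0}z^kU_k(s)=(1-2sz+z^2)^{-1}$ converges uniformly on $[-1,1]$. Since
$1-2sz+z^2=-2z(s-\lambda(z))$, orthonormality gives
\begin{equation}\label{eq:gen}
\int\frac{U_k(s)}{s-\lambda(z)}\,\dd\mu_\Delta(s)=-2z^{k+1}\qquad(k\ge0).
\end{equation}

\section{Toeplitz-plus-finite-rank operators}\label{sec:finite}

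Throughout this section $J$ satisfies \eqref{eq:finite}.

\subsection{Structure of the connection coefficients}

We write down the symbol first and identify it afterwards. Define
\begin{equation}\label{eq:defc}
c(z)=z^n\bigl(P_n(\lambda(z))-zP_{n-1}(\lambda(z))\bigr)=\sum_{j\in\mathbb Z}t_jz^j.
\end{equation}
Each $z^kP_k(\lambda(z))$ is a real polynomial of degree $2k$, whose constant and
leading coefficients both equal $\prod_{i<k}(2\beta_i)^{-1}$. As $2\beta_{n-1}=1$,
the terms in $z^{2n}$ cancel in \eqref{eq:defc}. Hence $c$ is a real polynomial of
degree at most $2n-1$, and $c(0)>0$.

\begin{lemma}\label{lem:closed}
For $k\ge n-1$, $z\ne0$ and $\lambda=\lambda(z)$,
\begin{align}
c(z)&=z^{k+1}\bigl(P_{k+1}(\lambda)-zP_k(\lambda)\bigr),\label{eq:first}\\
(z-z^{-1})P_k(\lambda)&=z^{k+1}c(z^{-1})-z^{-k-1}c(z).\label{eq:closed}
\end{align}
In particular, if $c(z)=0$ then $P_{k+1}(\lambda)=zP_k(\lambda)\neq0$.
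\end{lemma}

\begin{proof}
For $k\ge n$, the recurrence \eqref{eq:rec} at $\lambda$ reads
$z(P_{k+1}-zP_k)=P_k-zP_{k-1}$, which gives \eqref{eq:first} by induction.
Substituting \eqref{eq:first} for $c(z)$ and for $c(z^{-1})$ verifies
\eqref{eq:closed}. The last claim holds because $P_k$ and $P_{k+1}$ have no common
zero.
\end{proof}

\begin{theorem}\label{thm:structure}
Let $J$ satisfy \eqref{eq:finite}. Then $c_{ik}=t_{k-i}$ whenever $i+k\ge2n-2$ or
$i>k$. Thus $C=C_{\rm Toe}+C_{\rm fin}$, where $C_{\rm Toe}=(t_{k-i})$ is the upper
triangular Toeplitz matrix with symbol $c$, and $C_{\rm fin}$ is supported in the
first $n-1$ rows and $2n-2$ columns.
\end{theorem}

\begin{proof}
By \eqref{eq:U}, the identity \eqref{eq:closed} says that
\begin{equation}\label{eq:expand}
P_k=\sum_{j=0}^{2n-1}t_jU_{k-j}\qquad(k\ge n-1).
\end{equation}
As $U_{-1}=0$ and $U_{-i-2}=-U_i$, we get $c_{ik}=t_{k-i}-t_{k+i+2}$ for $k\ge n-1$.
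If $i\le k$ and $i+k\ge2n-2$, then $k\ge n-1$ and $t_{k+i+2}=0$. If $i>k$, then
$c_{ik}$ and $t_{k-i}$ both vanish.
\end{proof}

\subsection{The spectral measure}

The first row of $C$ defines a real polynomial of degree at most $2n-1$,
\begin{equation}\label{eq:defp}
p=\sum_{k=0}^{2n-1}c_{0k}P_k=\sum_{i=0}^{2n-1}\langle C^Te_i,C^Te_0\rangle\,U_i .
\end{equation}
The two sums agree by \eqref{eq:C}, because $c_{0k}=t_k=0$ for $k\ge2n$.

\begin{lemma}\label{lem:p}
We have $p\,\dd\mu=\dd\mu_\Delta$ and $p(\lambda(z))=c(z)c(z^{-1})$.
\end{lemma}

\begin{proof}
For every $k$ we have $\int P_k\,p\,\dd\mu=c_{0k}=\int P_k\,\dd\mu_\Delta$. The
supports are compact, so the first claim follows from the Weierstrass approximation
theorem. Consequently $\int P_kU_n\,p\,\dd\mu=c_{nk}=t_{k-n}$ for all $k$, that is,
$U_np=\sum_jt_jP_{n+j}$. Evaluate this at $\lambda(z)$ and multiply by $z-z^{-1}$. By
\eqref{eq:U} and \eqref{eq:closed}, the result is
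\[
(z^{n+1}-z^{-n-1})\,p(\lambda(z))=(z^{n+1}-z^{-n-1})\,c(z)c(z^{-1}).\qedhere
\]
\end{proof}

The next lemma is the central step. The root in it is not assumed to be real or
simple.

\begin{lemma}\label{lem:key}
If $z\in\D$ is a root of $c$ and $\lambda=\lambda(z)$, then
\begin{equation}\label{eq:key}
p'(\lambda)\,\mu(\{\lambda\})=2(z-z^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
Put $k=2n-1$. By Lemma \ref{lem:p}, $p(\lambda)=0$, so $p(s)/(s-\lambda)$ is a
polynomial of degree less than $k$. It is therefore orthogonal to $P_k$. Separating
the point $s=\lambda$ in the integral, and using $p\,\dd\mu=\dd\mu_\Delta$ elsewhere,
we get
\[
0=P_k(\lambda)\,p'(\lambda)\,\mu(\{\lambda\})
+\int\frac{P_k(s)}{s-\lambda}\,\dd\mu_\Delta(s).
\]
By \eqref{eq:expand} and \eqref{eq:gen}, the last integral is $-2z^{k+1}c(z^{-1})$.
By \eqref{eq:closed}, this equals $-2(z-z^{-1})P_k(\lambda)$. Now divide by
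$P_k(\lambda)$, which is nonzero by Lemma \ref{lem:closed}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $J$ satisfy \eqref{eq:finite}, let $c$ be the symbol of $C_{\rm Toe}$, and let
$p$ be given by \eqref{eq:defp}. The roots $z_1,\ldots,z_r$ of $c$ in $\D$ are real
and simple, and $r\le n$. On the unit circle $c$ can vanish only at $\pm1$, and only
to first order. Moreover $p(\cos\theta)=|c(e^{i\theta})|^2$,
\begin{equation}\label{eq:mu}
\dd\mu=\frac{\dd\mu_\Delta}{p}
+\sum_{j=1}^r\frac{(z_j-z_j^{-1})^2}{z_jc'(z_j)c(z_j^{-1})}\,\dd\delta_{\lambda(z_j)},
\end{equation}
and $\sigma(J)=[-1,1]\cup\{\lambda(z_1),\ldots,\lambda(z_r)\}$.
\end{theorem}

\begin{proof}
Let $z\in\D$ be a root of $c$ and $\lambda=\lambda(z)$. Differentiating the
factorisation in Lemma \ref{lem:p} gives
$(z-z^{-1})p'(\lambda)=2zc'(z)c(z^{-1})$, so \eqref{eq:key} becomes
\[
z\,c'(z)\,c(z^{-1})\,\mu(\{\lambda\})=(z-z^{-1})^2\ne0 .
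\]
Hence $z$ is a simple root, and $\lambda$ is an atom with the stated weight. In
particular $\lambda$ is real, and so is $z$.

Conversely, let $s$ be an atom, and write $s=\lambda(z)$ with $0<|z|\le1$. By
\eqref{eq:bessel}, $P_k(s)\to0$, so \eqref{eq:first} gives $c(z)=0$. Then
$P_{k+1}(s)=zP_k(s)\ne0$ for $k\ge n-1$, which forces $|z|<1$.

We have now found all the atoms. Away from the finitely many zeros of $p$, Lemma
\ref{lem:p} gives $\dd\mu=\dd\mu_\Delta/p$. This proves \eqref{eq:mu}, and the
spectrum is the support of this measure.

Since $c$ is real, $p(\cos\theta)=|c(e^{i\theta})|^2$. Therefore
$\frac2\pi\int_0^\pi\sin^2\theta\,|c(e^{i\theta})|^{-2}\,\dd\theta\le1$. A pair of
nonreal roots on the circle, or a multiple root at $\pm1$, would make this integral
diverge.

Finally, \eqref{eq:key} shows that $p'<0$ at each atom in $(1,\infty)$ and $p'>0$ at
each atom in $(-\infty,-1)$. The atoms are zeros of $p$, so $p$ has a further zero
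between any two neighbouring atoms on the same side. Thus $2r-2\le\deg p\le2n-1$,
and so $r\le n$.
\end{proof}

\begin{example}[A rank-one perturbation]
Take $n=1$ and $\alpha_0=\alpha/2$. Then $c(z)=1-\alpha z$ and
$p(s)=1+\alpha^2-2\alpha s$. There is a root in $\D$ exactly when $|\alpha|>1$. In
that case \eqref{eq:key} reads $-2\alpha\,\mu(\{\lambda\})=2(\alpha^{-1}-\alpha)$, so
the eigenvalue $\lambda=\frac12(\alpha+\alpha^{-1})$ has weight $1-\alpha^{-2}$.
\end{example}

\section{Toeplitz-plus-trace-class operators}\label{sec:trace}

In this section we assume only that
\begin{equation}\label{eq:trace}
\sum_{k\ge0}\bigl(|\alpha_k|+|\beta_k-\tfrac12|\bigr)<\infty .
\end{equation}
Let $J^{[m]}$ agree with $J$ in the leading $m\times m$ block and with $\Delta$
elsewhere. A superscript $[m]$ marks the objects belonging to $J^{[m]}$.

\subsection{Convergence of the columns}

Fix $R>1$ and put $\rho=R^{-1}$. The space $\ell^1_R$ has norm $\sum_kR^k|v_k|$. The
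operator norm of a matrix $(a_{ik})$ on it is the supremum over $k$ of the weighted
column sums $\sum_iR^{i-k}|a_{ik}|$. For power series we use the complete norm
$\|\sum_ja_jz^j\|=\sum_j\rho^j|a_j|$, which dominates the supremum over
$|z|\le\rho$. By \eqref{eq:C} and \eqref{eq:U},
\begin{equation}\label{eq:f}
f_k(z):=(1-z^2)z^kP_k(\lambda(z))=\sum_{i=0}^kc_{ik}\,(z^{k-i}-z^{k+i+2}).
\end{equation}
So column $k$ of $C$, read upwards from the diagonal, lists the first $k+1$
coefficients of $f_k$.

\begin{lemma}\label{lem:converge}
The sequence $f_k$ converges in norm, and $\sup_k\|f_k^{[m]}-f_k\|\to0$ as
$m\to\infty$.
\end{lemma}

\begin{proof}
Put $d_k=f_k-f_{k-1}$, with $f_{-1}=0$, and $S_k=\sum_{j=0}^k\|d_j\|$. Multiplying
\eqref{eq:rec} at $s=\lambda(z)$ by $2(1-z^2)z^{k+1}$ and rearranging gives
\begin{equation}\label{eq:d}
2\beta_k(d_{k+1}-z^2d_k)
=\bigl((1-2\beta_k)(1+z^2)-2\alpha_kz\bigr)f_k+2(\beta_k-\beta_{k-1})z^2f_{k-1}.
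\end{equation}
Both $\|f_k\|$ and $\|f_{k-1}\|$ are at most $S_k$. Hence
\begin{equation}\label{eq:ineq}
\|d_{k+1}\|\le\rho^2\|d_k\|+\epsilon_kS_k,\qquad
\epsilon_k:=\frac{|\alpha_k|+3|\beta_k-\frac12|+|\beta_{k-1}-\frac12|}{\inf_j\beta_j}.
\end{equation}
By \eqref{eq:trace}, $E_N:=\sum_{k\ge N}\epsilon_k\to0$. Summing \eqref{eq:ineq} over
$N\le k<M$ gives
\[
S_M-S_N\le\rho^2\bigl(\|d_N\|+S_M-S_N\bigr)+E_NS_M .
\]
Once $E_N<1-\rho^2$, we may solve for $S_M-S_N$ and let $M\to\infty$, to obtain
\begin{equation}\label{eq:tail}
\sum_{k>N}\|d_k\|\le\eta_N:=\frac{\rho^2\|d_N\|+E_NS_N}{1-\rho^2-E_N}.
\end{equation}
Thus $\sum_k\|d_k\|<\infty$. It follows that $f_k$ converges and that $\eta_N\to0$.

The operator $J^{[N+1]}$ has the same $f_0,\ldots,f_N$ as $J$. It satisfies
\eqref{eq:ineq} with the same $\epsilon_k$, because $\inf_j\beta_j\le\frac12$. It
therefore satisfies \eqref{eq:tail} with the same $\eta_N$, and so
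$\|f_k^{[N+1]}-f_k\|\le2\eta_N$ for all $k$.
\end{proof}

Write $c(z)=\sum_{j\ge0}t_jz^j$ for the limit, and put $t_j=0$ for $j<0$. By
\eqref{eq:f}, $t_j=\lim_kc_{k-j,k}$. So $c$ does not depend on $R$, and under
\eqref{eq:finite} it is the polynomial of Section \ref{sec:finite}.

\begin{theorem}\label{thm:trace}
Let $J$ satisfy \eqref{eq:trace}. For every $R>1$, the matrix
$C_{\rm Toe}=(t_{k-i})$ is bounded on $\ell^1_R$, and $C_{\rm com}=C-C_{\rm Toe}$ is
compact there. The matrices $C^{[m]}$, $C^{[m]}_{\rm Toe}$ and $C^{[m]}_{\rm com}$
converge in operator norm to $C$, $C_{\rm Toe}$ and $C_{\rm com}$. The symbol $c$ is
analytic in $\D$, and $c^{[m]}\to c$ locally uniformly in $\D$.
\end{theorem}

\begin{proof}
The operator norm of $C_{\rm Toe}$ is $\|c\|$. By \eqref{eq:f}, the $k$th weighted
column sum of $C_{\rm com}$ is at most $\|f_k-c\|$, which tends to zero. Hence
$C_{\rm com}$ is a norm limit of matrices with finitely many nonzero columns, and is
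compact. In the same way, the norms of $C^{[m]}-C$, of
$C_{\rm Toe}^{[m]}-C_{\rm Toe}$ and of $c^{[m]}-c$ are each at most
$\sup_k\|f_k^{[m]}-f_k\|$. Since $\rho<1$ is arbitrary, all the claims follow.
\end{proof}

\subsection{Eigenvalues and the resolvent}

The principal resolvent and the associated polynomials are
\[
G(\lambda)=\int\frac{\dd\mu(s)}{s-\lambda},\qquad
P_k^\mu(\lambda)=\int\frac{P_k(s)-P_k(\lambda)}{s-\lambda}\,\dd\mu(s).
\]
We have $P^\mu_0=0$ and $P_1^\mu=\beta_0^{-1}$. Since $\int P_k\,\dd\mu=0$ for
$k\ge1$, the $P_k^\mu$ satisfy \eqref{eq:rec} for $k\geq1$. So the
$\beta_0P^\mu_{k+1}$ are the polynomials of the operator $\tilde J$ obtained by
deleting the first row and column of $J$.

Let $C^\mu$ be the matrix that expands the $P^\mu_k$ in the $U_i$. It is
$\beta_0^{-1}$ times the connection matrix of $\tilde J$, moved one column to the
right. The backward shift is bounded on $\ell^1_R$, so Theorem \ref{thm:trace} for
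$\tilde J$ gives the same conclusions for $C^\mu$, with symbol
\[
c_\mu(z)=\lim_{k\to\infty}(1-z^2)z^kP^\mu_k(\lambda(z)).
\]

\begin{theorem}\label{thm:resolvent}
Let $J$ satisfy \eqref{eq:trace}, let $0<|z|<1$, and put $\lambda=\lambda(z)$. Then
$\lambda$ is an eigenvalue of $J$ if and only if $c(z)=0$. If
$\lambda\notin\sigma(J)$, then $G(\lambda)=-c_\mu(z)/c(z)$.
\end{theorem}

\begin{proof}
If $\lambda$ is an eigenvalue, then $f_k(z)\to0$ by \eqref{eq:bessel}, so $c(z)=0$.
Conversely, suppose $c(z)=0$. Then $T_k=\sum_{j\ge k}|d_j(z)|$ bounds both
$|f_k(z)|$ and $|f_{k-1}(z)|$, so \eqref{eq:d} gives
$|d_{j+1}(z)|\le|z|^2|d_j(z)|+\epsilon_jT_j$. Summing over $j\ge k$, we get
$T_{k+1}\le(|z|^2+E_k)T_k$. As $E_k\to0$ and $|z|^2<|z|$, the sequence
$P_k(\lambda)=z^{-k}f_k(z)/(1-z^2)$ decays geometrically. By \eqref{eq:rec} it is an
eigenvector.

For $\lambda\notin\sigma(J)$, the quantity
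\[
P_k^\mu(\lambda)+G(\lambda)P_k(\lambda)=\int\frac{P_k(s)}{s-\lambda}\,\dd\mu(s)
\]
is bounded in $k$, by the Cauchy--Schwarz inequality. Multiplying by $(1-z^2)z^k$ and
letting $k\to\infty$ gives $c_\mu(z)+G(\lambda)c(z)=0$.
\end{proof}

\begin{remark}
Under \eqref{eq:finite} both symbols are polynomials, and we recover the rational
formula \cite[Thm.~4.21]{WO}. Theorem \ref{thm:resolvent} concerns only eigenvalues
outside $[-1,1]$. Under \eqref{eq:trace} alone, the points $\pm1$ can also be
eigenvalues \cite{Ya}.
\end{remark}

\section{Computability}\label{sec:comp}

As in \cite{WO}, an algorithm reads finitely many entries of $J$ and uses exact real
arithmetic and comparisons. We call a quantity \emph{computable with error control}
if some algorithm, given $\varepsilon>0$, halts with an answer within $\varepsilon$
of it. Sets are compared in the Hausdorff metric $d_H$. The deductions below follow
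\cite{WO}, with bisection in place of a complex Newton iteration.

\begin{theorem}\label{thm:compfinite}
Suppose that $F=J-\Delta$ has finitely many nonzero entries and that its rank is
given. Then $p$ and the number of eigenvalues are computable exactly. The eigenvalues
and their weights are computable with error control.
\end{theorem}

\begin{proof}
Increase $m$ until the leading $m\times m$ block of $F$ has the given rank. The first
$m$ columns of $F$ then span its range, which therefore lies in the span of
$e_0,\ldots,e_m$. As $F$ is symmetric, \eqref{eq:finite} holds with $n=m+1$. Compute
$c$ and $p$ from \eqref{eq:defc} and \eqref{eq:defp}.

Sturm's theorem \cite{RS} counts the distinct roots of a real polynomial in an
interval in finitely many operations. With bisection, it encloses the roots $z_j$ of
$c$ in $(-1,1)$ in disjoint intervals, as short as we wish. By Theorem
\ref{thm:main}, each eigenvalue and weight is the value at $z_j$ of a known rational
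function whose denominator is nonzero there. Evaluate these functions in interval
arithmetic, and bisect until every enclosure is shorter than $\varepsilon$.
\end{proof}

\begin{theorem}\label{thm:compcompact}
Suppose that for every $\varepsilon>0$ one can compute an $m$ with
$\sup_{k\ge m}|\alpha_k|+\sup_{k\ge m}|\beta_k-\frac12|<\varepsilon$. Then $\sigma(J)$
is computable with error control.
\end{theorem}

\begin{proof}
Choose $m$ for the tolerance $\varepsilon/4$. Then $J-J^{[m+1]}$ has norm less than
$\varepsilon/2$ on $\ell^2$. Bounded selfadjoint operators satisfy
$d_H(\sigma(A),\sigma(B))\le\|A-B\|$ \cite[Thm.~V.4.10]{Ka}. So it suffices to
compute $\sigma(J^{[m+1]})$ to within $\varepsilon/2$, which the previous proof does
with $n=m+1$.
\end{proof}

If $J-\Delta$ is compact but no rate is known, the same inequality shows that
approximations to $\sigma(J^{[m]})$ with tolerance $1/m$ converge to $\sigma(J)$.

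\section{Conclusions}

The closed form \eqref{eq:closed} contains the Toeplitz structure of $C$, and the
relation $p\,\dd\mu=\dd\mu_\Delta$ then fixes $\mu$ up to finitely many masses. These
masses, together with the reality, simplicity and number of the roots of the symbol
in $\D$, follow from Bessel's inequality and the orthogonality of $P_{2n-1}$ to
$p(s)/(s-\lambda)$. Webb and Olver ask what happens for other reference operators,
such as periodic ones. The first step of Lemma \ref{lem:key} needs only that the
reference measure is a polynomial multiple of $\mu$, so it may be useful there. We
have not pursued this.

\end{document}
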